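\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\mR{\mathcal R}
\def\mT{\mathcal T}
\def\E{\mathbb E}
\def\logit{\operatorname{logit}}
\begin{document}

\begin{center}{\Large Polynomial birth--death processes\\ and a Stirling formula for multiple zeta sums}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{quote}\small
\textbf{Abstract.} The second conjecture of Valent, proved by Bochkov, evaluates up to a factor $e^{o(n)}$ an $n$-fold zeta sum with equal exponents and alternating signs $\le$, $<$. We evaluate every convergent sum with real exponents at least $1$ and arbitrary signs up to an absolute constant, and prove a uniform asymptotic formula. Its relative error in Valent's case is $O(\ln n/n)$.

\noindent\textbf{Keywords:} moment problems, birth--death processes, multiple zeta values.
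\end{quote}

\footnotetext{AMS subject classifications: 11M32, 41A60, 47B36.}

\section{Introduction}

Valent \cite{V} predicted the order and the type of the indeterminate moment problems that come from birth--death processes with polynomial rates. Romanov \cite{R} confirmed the order. Berg and Szwarc \cite{BS} bounded the type from both sides. They also showed that for rates of degree $2p$ it is determined by the sums
\[ s(n)=\sum_{1\le x_1\le x_2<x_3\le x_4<\cdots}(x_1x_2\cdots x_n)^{-p}. \]
Bochkov then settled the conjecture on the type by the following theorem, where $B$ denotes the beta function.

\begin{theorem}[\cite{B}]
For every $p>1$ we have $n\,s(n)^{1/(np)}\to\frac ep B\left(\frac1{2p},1-\frac1p\right)$.
\end{theorem}

Theorem 1 concerns equal exponents and one pattern of signs, and it leaves a factor $e^{o(n)}$ undetermined. We remove these three limitations. Let $p_1,\dots,p_n\ge1$ be real numbers with $p_n>1$. Let $\delta_1=1$ and $\delta_2,\dots,\delta_n\in\{0,1\}$. We study the sum over integers
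\[ Z=\sum_{x_i\ge x_{i-1}+\delta_i}x_1^{-p_1}\cdots x_n^{-p_n},\qquad x_0=0. \]
Thus $\delta_i=1$ stands for $<$ and $\delta_i=0$ for $\le$. This class contains $s(n)$ and all multiple zeta and zeta-star values. Put
\[ P_i=\sum_{l\le i}p_l,\qquad \Delta_i=\sum_{l\le i}\delta_l,\qquad Q_i=\sum_{i\le l\le n}(p_l-1). \]

The answer is expressed through a convex minimum problem. Split each $p_i$, in any way, into a sum of parts from $[1,2]$. List all the parts in order as $r_1,\dots,r_N$, and let $\rho_j=r_j-1$. If $r_j$ is the first part of $p_i$, put $\epsilon_j=\delta_i$ and $w_j=\delta_i+\rho_j$. Otherwise put $\epsilon_j=0$ and $w_j=r_j$. For $t\in(0,1)^N$ let
\[ q_j=\sum_{l\le j}(\epsilon_l-w_lt_l),\qquad \mT=\{t:\ q_1,\dots,q_{N-1}>0,\ q_N=0\}, \]
\[ M(t)=\frac{t_N^{-\rho_N}}{\Gamma(r_N)}\prod_{j\le N}\left(t_j^{t_j}(1-t_j)^{1-t_j}\right)^{w_j}\prod_{j<N}\frac{\Gamma(q_j/t_j)}{t_j^{r_j}\,\Gamma(q_j/t_j+r_j)}. \]
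We shall see that $\ln M(t)$ is convex on $\mT$ and has a point of minimum. This point is unique apart from the coordinates with $w_j=0$, which affect none of the quantities below. At this point, with $\psi=\Gamma'/\Gamma$, define
\[ M=M(t),\quad \mu_j=w_jt_j(1-t_j),\quad m=\sum_j\mu_j,\quad \ell_j=\frac{\psi'(q_j/t_j)-\psi'(q_j/t_j+r_j)}{t_j^2}\quad(j<N), \]
\[ I=\int_0^\infty\frac{y^{\Delta_n-1}\,dy}{\prod_j(1-t_j+t_jy)^{w_j}},\qquad
D=\sum_{s\ge1}\ \sum_{j_1\le k_1<j_2\le\dots\le k_{s-1}<j_s}\mu_{j_1}\ell_{k_1}\mu_{j_2}\cdots\ell_{k_{s-1}}\mu_{j_s}. \]
For integer exponents one can take all $r_j=1$. Then the last product in $M(t)$ is $1/(q_1\cdots q_{N-1})$, and $\ell_j=q_j^{-2}$.

\begin{theorem}
There is an absolute constant $C$ such that the following holds for all $n$, all exponents and all signs as above.

\textup{(i)} $C^{-1}MI\le Z\le CMI$.

\textup{(ii)} If $m\ge2$, then
\[ Z=M\sqrt{\frac{2\pi}D}\;e^{\vartheta},\qquad |\vartheta|\le C\,\frac{\ln m}m. \]

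\textup{(iii)} We have $m\le D\le Cm$ and $C^{-1}\nu h\le m\le h$, where
\[ h=\min_{0\le i\le n}(\Delta_i+Q_{i+1}),\qquad \nu=\min\bigl(1,\ \min_i(p_i-1+\delta_i)\bigr). \]
\end{theorem}

For $s(n)$ we have $m\asymp n$, so the relative error in (ii) is $O(\ln n/n)$. For regular sequences of exponents and signs the minimum problem can be solved asymptotically.

\begin{theorem}
Let $(p_i,\delta_i)_{i\ge1}$ be an infinite sequence with $p_i\ge1$, $\delta_i\in\{0,1\}$, $\delta_1=1$, such that $P_n/n\to p\in(1,\infty)$ and $\Delta_n/n\to\theta>0$. Let $Z_n$ be the sum built from its first $n$ terms. Put $a=\theta/p$, $b=1-1/p$, $B=B(a,b)$.

\textup{(i)} If $\inf p_i>1$, then
\[ n\,Z_n^{1/P_n}\longrightarrow\frac ep\,B\left(\frac\theta p,1-\frac1p\right). \]

\textup{(ii)} Let the sequence be eventually periodic, and let $n\to\infty$ in a residue class, modulo the period, on which $p_n>1$. Then
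\[ Z_n\sim\frac{(aB)^A(bB)^{A'}}{\sqrt{ab}}\,(abB)^{P_n}\frac{\Gamma(P_n)}{\Gamma(P_n-n)}\prod_{i=1}^n\frac1{\Delta_i^{p_i}Q_i}, \]
where $A$ and $A'$ are the following means of periodic sequences:
\begin{align*}
A&=\lim\frac1{P_n}\sum_{i\le n}p_i\left(\frac{\Delta_i}a-P_i+\frac{p_i}2\right),\\
A'&=\lim\frac1{P_n}\sum_{i\le n}p_i\left(\frac{Q_i+Q_{i+1}}{2b}-P_n+P_i-\frac{p_i}2\right).
\end{align*}
\end{theorem}

For $s(n)$ we have $\Delta_i=\lceil i/2\rceil$, $A=p$, $A'=0$, and Stirling's formula turns (ii) into
\[ s(n)\sim\frac{\sqrt2\,p}{(2\pi)^p}\cdot\frac{B\left(\frac1{2p},1-\frac1p\right)^{p(n+1)}}{\Gamma(pn+p+1)}. \]
Part (ii) also covers the sums with two alternating exponents that arise in \cite[Section 5]{BS} from general polynomial rates.

Some periodic sums are known exactly. With strict signs, $Z_n=\pi^{2n}/(2n+1)!$ for the exponents $2,2,\dots$, and $Z_{2k}=2\pi^{4k}/(4k+2)!$ for $1,3,1,3,\dots$; see \cite{BBBL}. Both values agree with Theorem 3. For periodic integer exponents the generating function comes from a linear differential equation, and special cases have been studied by the WKB method \cite{ZZ}. We know of no earlier asymptotic formula that is uniform in the exponents and signs.

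Our proof does not use Theorem 1. It starts from a standard integral for $Z$, which for multiple zeta values is Kontsevich's iterated integral \cite{Z}. Tangent lines to a convex function bound the integrand by a product density, and $M$ is the best such bound. The idea of choosing a product measure by convex optimisation and adding a Gaussian correction follows the maximum entropy method of Barvinok and Hartigan \cite{BH}, though their theorems are not used. The Gaussian approximation is made by Lindeberg's replacement argument.

\section{Proof of Theorem 2}

\subsection{Preliminaries}
In this section $c,C>0$ and all implied constants are absolute, and $\|\cdot\|_r$ is the $L^r$ norm of a random variable. Put
\[ L(v)=\ln(1+e^v),\quad \sigma=L',\quad \logit=\sigma^{-1},\quad H(t)=-t\ln t-(1-t)\ln(1-t). \]
Then $L(v)\ge tv+H(t)$, with equality when $t=\sigma(v)$. Note that $\epsilon_j+\rho_j\le w_j\le r_j$, $\epsilon_1=1$ and $w_N>\epsilon_N$. We write
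\[ E_j=\sum_{l\le j}\epsilon_l,\qquad \Omega_j=\sum_{l>j}(w_l-\epsilon_l), \]
so that on $\mT$
\begin{equation}\label{q} q_j=E_j-\sum_{l\le j}w_lt_l=\Omega_j-\sum_{l>j}w_l(1-t_l). \end{equation}

Let $t\in\mT$ and $\Theta_j(x)=\int_0^xe^{-t_js}ds$. By the beta integral,
\begin{equation}\label{M}
M(t)=e^{-\sum w_jH(t_j)}\,\frac{\Theta_N(\infty)^{\rho_N}}{\Gamma(r_N)}\prod_{j<N}\int_0^\infty e^{-q_jx}\frac{\Theta_j(x)^{\rho_j}}{\Gamma(r_j)}\,dx .
\end{equation}
Let $d_1,\dots,d_{N-1}$ be independent random variables with densities proportional to these integrands, and let $d_N=\infty$. The mean of $d_j$ is $\bar d_j=(\psi(q_j/t_j+r_j)-\psi(q_j/t_j))/t_j$, and its variance is $\ell_j$. The function $\psi$ is increasing and concave, $\psi'(x)>1/x$, and $\psi(x+1)=\psi(x)+1/x$. Hence
\begin{equation}\label{d}
\max\left(\frac1{q_j},\frac1{t_j}\ln\Bigl(1+\frac{r_jt_j}{q_j}\Bigr)\right)\le\bar d_j\le\frac{r_j}{q_j},\qquad \frac1{q_j^2}\le\ell_j\le\frac2{q_j^2}.
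\end{equation}
Also, $q_jd_j$ lies stochastically between the standard gamma laws of shapes $1$ and $2$, because the ratios of the densities are monotone.

Given $d_j$, let $s_j\in(0,d_j)$ have density proportional to $e^{-t_js}$. Let $\hat s_j$ equal $s_j$ with probability $\rho_j/w_j$ and $0$ otherwise, with the convention $0/0=0$. We write $\E_s$ for the expectation with all $d_j$ fixed. Choose numbers $\bar v_j$ with $\bar v_{j+1}-\bar v_j=\bar d_j$; they are determined up to a common constant. Put $z_j=\bar v_j+\E\hat s_j$. Then
\begin{equation}\label{z} 0\le z_j-\bar v_j\le\min(\bar d_j/2,\,1/t_j). \end{equation}

\begin{lemma}
The function $\ln M(t)$ is convex on $\mT$. It attains its minimum at a point $t^*$ where, for a suitable choice of the constant, $t^*_j=\sigma(z_j)$ for all $j$. For every $t\in\mT$, with $z_j$ computed at $t$ and any choice of the constant,
\begin{equation}\label{gap}
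2\sum w_j(t_j-t_j^*)^2\le\ln\frac{M(t)}M\le\sum w_j\bigl(L(z_j)-t_jz_j-H(t_j)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The convex set $\mT$ is not empty. For $N=1$ take $t_1=1/p_1$. For $N>1$ take $q_1=\frac12\min(1,w_N-\epsilon_N)$, make the increments $q_j-q_{j-1}$, $1<j<N$, very small, and solve $q_N=0$ for $t_N$.

Integrals of log-convex functions are log-convex. So by \eqref{M} the function $\Phi(t)=\ln M(t)+\sum w_jH(t_j)$ is convex. It extends to a convex lower semicontinuous function on the closure of $\mT$, infinite where some $q_j$ with $j<N$ vanishes. The entropy $H$ has infinite slope at $0$ and $1$, and the $t_j$ with $w_j=0$ do not enter. Hence the minimum is attained in $\mT$. Next,
\[ \partial\Phi/\partial t_j=w_j\sum_{j\le k<N}\bar d_k-\rho_j\E s_j=w_j(\bar v_N-z_j). \]
Since $\sum w_jt_j$ is constant on $\mT$, the differential of $\Phi$ along $\mT$ is $-\sum w_jz_j\,dt_j$. As $H'=-\logit$, Lagrange's rule gives $t_j^*=\sigma(z_j)$ when $w_j>0$. When $w_j=0$ we define $t_j^*$ by this equality.

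The left inequality in \eqref{gap} follows from $-H''\ge4$. The right one follows from $\Phi(t^*)\ge\Phi(t)-\sum w_jz_j(t_j^*-t_j)$ and $z_jt_j^*+H(t_j^*)\le L(z_j)$.
\end{proof}

For the rest of this section $t=t^*$. Put
\[ R_j(x)=L(z_j+x)-L(z_j)-t_jx,\qquad V=\sum w_jR_j. \]
Then $I=\int_{\mathbb R}e^{-V}$. Let $\chi$ be the convex function equal to $e^{-x}-1+x$ for $x\ge0$ and to $0$ for $x<0$. From $|\sigma''|,|\sigma'''|\le\sigma'$ we get
\begin{gather}
|R_j^{(k)}(x+x')|\le R_j''(x)e^{|x'|}\quad(k=2,3,4),\qquad |R_j'(x)|\le\min\bigl(1,t_j(1-t_j)e^{|x|}\bigr),\label{der}\\
\mu_j\chi(|x|)\le w_jR_j(x)\le\mu_jx^2e^{|x|}.\label{R}
\end{gather}
In particular, $I\asymp m^{-1/2}$ for $m\ge1$.

\subsection{Plan of the proof}
The assertions of each step are proved under the same number in the next subsection.

Step 1 -- the shape of the minimum. There is a first index $o$ with $\bar v_o>-6$. We call $\{j<o\}$ and $\{j\ge o\}$ the two sides. We write $k\prec j$ if $j<k<o$ or $o\le k<j$. Put
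\[ X_j=\sum_{k\prec j}d_k,\quad \bar X_j=\E X_j,\quad \eta_j=d_j-\bar d_j,\quad W_o=0,\quad W_{j+1}-W_j=\eta_j,\quad \lambda_j=\E W_j^2. \]
Let $m_k$ be the sum of $\mu_j$ over those $j$ for which $W_j$ involves $\eta_k$. Then
\begin{gather}
\begin{aligned}
&t_j\le\min(1/4,e^{-\bar X_j}),\quad \bar d_j\le5 &&(j<o),\\
&t_j\ge\sigma(-6),\quad 1-t_j\le e^{6-\bar X_j} &&(j\ge o),
\end{aligned}\label{A1}\\
q_j\le Cq_k\quad(k\prec j),\qquad m\le C(1+q_j)e^{\bar X_j},\label{A2}\\
\ell_km_k\le C\int_{\bar X_k}^{\bar X_k+\bar d_k}e^{-x}dx,\qquad \sum\mu_j\lambda_je^{\bar X_j/2}\le C.\label{A3}
\end{gather}
In particular $\mu_j\le Ce^{-\bar X_j}$ and $z_j-\bar v_j\le C$ for all $j$, and $\bar v_o<0$ if $o>1$.

Step 2 -- the sizes of $m$ and $D$. Part (iii) holds. Moreover, let $D_{\mathcal B}$ be the sum of the terms of $D$ with $j_1,\dots,j_s$ in a set $\mathcal B$. Then
\begin{equation}\label{DB} 0\le D-D_{\mathcal B}\le C\sum_{j\notin\mathcal B}\mu_j(1+m\lambda_j). \end{equation}

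Step 3 -- an exact formula. For $\xi\in\mathbb R$ let $g_j=\xi+W_j$, $v_j=\bar v_j+g_j$, and
\[ \mR_j=(w_j-\rho_j)R_j(v_j-z_j)-\rho_j\ln\E_se^{-R_j(v_j+s_j-z_j)}\ge0,\qquad \mR=\sum\mR_j. \]
Then
\begin{equation}\label{exact} Z=M\int_{\mathbb R}\E e^{-\mR}\,d\xi. \end{equation}
Put $U_j=W_j+\hat s_j-\E\hat s_j$. Let $\alpha_j(\xi)$ be $\bar v_o+\xi$ for $j<o$ and $-\bar v_o-\xi$ for $j\ge o$, so that $\alpha_j(0)\le6$. Then
\begin{equation}\label{up}
\mR_j\le w_j\E_sR_j(\xi+U_j)\le w_jL(\alpha_j(\xi)-X_j)+C\mu_j(|\xi|+\E_s|U_j|).
\end{equation}

Step 4 -- near and far indices. For $j<N$ let $\Lambda_j=\sum_{k\preceq j}\ell_k=\max(\lambda_j,\lambda_{j+1})$. Call $j$ \emph{near} if $j<N$ and $\Lambda_j\le10^{-4}$, and \emph{far} otherwise. Sums over near and far indices are denoted by $\sum'$ and $\sum''$. Put $\omega=\ln(2+m)/(1+m)$. For near $j$ we have $q_j\ge\Lambda_j^{-1/2}\ge100$ and
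\begin{equation}\label{B1}
\E e^{|W_j|/(4\sqrt{\Lambda_j})}+\E e^{q_jd_j/2}\le C,\qquad \Lambda_j+q_j^{-1}\le C\min(1,e^{\bar X_j}/m).
\end{equation}
The first bound persists if some of the $\eta_k$ are replaced by zero, or by independent centred Gaussian variables of variance $\ell_k$. Furthermore,
\begin{gather}
{\sum}'\mu_j\Lambda_j\le C,\qquad {\sum}'\bigl(\mu_j\Lambda_j^2+e^{-\bar X_j}q_j^{-2}\bigr)\le C\omega,\label{B2}\\
{\sum}''\E e^{-X_j/2}\le C,\qquad {\sum}''\bigl(\E e^{-X_j}+\mu_j(1+\lambda_j)\bigr)\le C\omega.\label{B3}
\end{gather}

Step 5 -- dropping the far indices. In Steps 5--7 we assume that $m$ exceeds a large absolute constant $m_0$, so that $m'=\sum'\mu_j\ge m/2\ge1$. With $\mR'=\sum'\mR_j$ we have
\[ Z/M=\int\E e^{-\mR'}d\xi+O(\omega m^{-1/2}). \]

Step 6 -- the Taylor expansion. Let $S_2=\frac12\sum'\mu_jg_j^2$ and $S_3=\frac16\sum'\mu_j(1-2t_j)g_j^3$. Regard
\[ f_0=\int e^{-S_2}d\xi,\qquad f_1=\int S_3e^{-S_2}d\xi \]
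as functions of the vector $\eta$ of near increments. Then
\[ \int\E e^{-\mR'}d\xi=\E f_0(\eta)-\E f_1(\eta)+O(\omega m^{-1/2}). \]

Step 7 -- passing to Gaussian increments. We have
\[ \E f_0(\eta)=\sqrt{2\pi/D}+O(\omega m^{-1/2}),\qquad \E f_1(\eta)=O(\omega m^{-1/2}). \]
Since $D\asymp m$ and $I\asymp m^{-1/2}$, this proves (i) and (ii) for $m>m_0$.

Step 8 -- bounded $m$. For $m\le m_0$ the integral in \eqref{exact} is comparable with $I$. This completes (i). It also gives (ii) for $2\le m\le m_0$, and the theorem follows.

\subsection{Details}

\textbf{1)} By \eqref{d}, for $1\le k<N$,
\begin{equation}\label{two}
q_{k-1}+\epsilon_k\le q_k+r_kt_k\le q_ke^{t_k\bar d_k},\qquad q_{k+1}\le q_k+1-t_{k+1}\le q_ke^{(1-t_{k+1})\bar d_k}.
\end{equation}
By \eqref{z},
\begin{equation}\label{int}
t_k\bar d_k\le2\int_{\bar v_k}^{\bar v_{k+1}}\sigma,\qquad (1-t_{k+1})\bar d_k\le\int_{\bar v_k}^{\bar v_{k+1}}(1-\sigma).
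\end{equation}
Suppose $\bar v_j\le-6$. Then $t_j\le1/4$, since otherwise \eqref{z} would give $t_j\le\sigma(-2)<1/4$. Starting from $q_0+\epsilon_1=1$, the first inequalities in \eqref{two} and \eqref{int} give $q_{j-1}+\epsilon_j\ge\exp(-2e^{-6})>0.9$. So $q_j>0.4$, whence $j<N$ and $\bar d_j\le5$. Thus $o$ exists, and \eqref{A1} follows from \eqref{z}.

The first bound in \eqref{A2} follows from \eqref{two} and \eqref{int}, because $\int_{-\infty}^0\sigma$ and $\int_{-6}^\infty(1-\sigma)$ are finite. Let $\beta\in\{1/2,1\}$. We have $e^{-\beta\bar d_l}\le\E e^{-\beta d_l}\le q_l/(q_l+\beta)$. Comparison with a geometric series therefore gives
\begin{equation}\label{geo}
\sum_{j\succeq k}e^{-\beta\bar X_j}\le C(1+q_k)e^{-\beta\bar X_k},\qquad \sum_{j\succeq k}\E e^{-\beta X_j}\le C(1+q_k)\E e^{-\beta X_k}.
\end{equation}
Neighbouring $q_j$ differ by at most $2$, so $m\le C(1+q_o)$. By \eqref{two}, $q_{o-1}\le q_{j-1}e^{\bar X_j}$ for $j\ge o$, and $q_o\le q_{j+1}e^{\bar X_j}$ for $j<o$. This gives the second bound in \eqref{A2}.

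By \eqref{A1} and \eqref{geo}, the sum of $e^{-\beta\bar X_j}$ over the indices counted in $m_k$ is at most $C(1+q_k)e^{-\beta(\bar X_k+\bar d_k)}$. Also $\ell_k(1+q_k)\le2(\bar d_k+\bar d_k^2)$. So $\ell_k$ times this sum is at most $C\int_{\bar X_k}^{\bar X_k+\bar d_k}e^{-\beta x}dx$. With $\beta=1$ we get the first bound in \eqref{A3}. Taking $\beta=1/2$ and summing over $k$, we get the second.

\medskip
\textbf{2)} Clearly $h=\min_{0\le k\le N}(E_k+\Omega_k)$. By \eqref{q},
\[ E_k+\Omega_k=2q_k+\sum_{j\le k}w_jt_j+\sum_{j>k}w_j(1-t_j)\ge m. \]
For $k=o-1$ this identity and \eqref{A1} give $h\le2q+Cm$, where $q=q_{o-1}$. If $o=1$, then $q=0$. Otherwise $0.4<q\le o-1$, and we consider the indices $o-\lceil q/2\rceil\le j\le o$. Those below $o$ satisfy $q_j\ge q/2$, so all of them satisfy $|z_j|\le C$. If $w_j<\nu$, then $r_j$ is the first of several parts of an exponent, and so $w_{j+1}\ge1$. Hence $m\ge c\nu q$, and $m\ge c\nu h$.

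For reals $u_1<\dots<u_s$ we have $\prod_{i<s}(u_{i+1}-u_i)\le\prod_{i\le s}(1+|u_i|)$. Apply this to $u_i=m\lambda_{j_i}\operatorname{sgn}(j_i-o)$. It shows that the terms of $D$ with given $j_1,\dots,j_s$ add up to at most $m\prod_i\mu_{j_i}(1/m+\lambda_{j_i})$. By \eqref{A3}, $\sum\mu_j(1/m+\lambda_j)\le C$. This gives \eqref{DB}, and $D\le Cm$ on taking $\mathcal B$ empty. The terms with $s=1$ give $D\ge m$.

\medskip
\textbf{3)} Insert $x_i^{-p_i}=\Gamma(p_i)^{-1}\int_0^\infty y_i^{p_i-1}e^{-x_iy_i}dy_i$ into $Z$, put $u_i=y_i+\dots+y_n$, and sum over the differences $x_i-x_{i-1}$:
\[ Z=\int_{u_1>\dots>u_n>u_{n+1}=0}\ \prod_{i=1}^n\frac{e^{-\delta_iu_i}}{1-e^{-u_i}}\,\frac{(u_i-u_{i+1})^{p_i-1}}{\Gamma(p_i)}\,du_i. \]
The kernel $y^{p_i-1}/\Gamma(p_i)$ is the convolution of the kernels belonging to the parts of $p_i$. Insert the intermediate variables, and substitute $u=L(-v)$ in all $N$ variables. As $e^{-u}=e^{v-L(v)}$ and $|du/dv|=1-e^{-u}=e^{-L(v)}$, we obtain
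\[ Z=\int_{v_1<\dots<v_N<v_{N+1}=\infty}\ \prod_{j=1}^N\frac{e^{\epsilon_jv_j-(w_j-\rho_j)L(v_j)}}{\Gamma(r_j)}\left(\int_{v_j}^{v_{j+1}}e^{-L}\right)^{\rho_j}dv_j. \]
In the $j$-th factor write $L(v)=t_jv+H(t_j)+R_j(v-z_j)$. Take $\xi=v_o-\bar v_o$ and $d_j=v_{j+1}-v_j$ as new variables. Since $\sum(\epsilon_j-w_jt_j)v_j=-\sum_{j<N}q_jd_j$, comparison with \eqref{M} gives \eqref{exact}.

The first inequality in \eqref{up} is Jensen's. For the second, use $R_j(x)\le L(z_j+x)+t_j|x|$ if $j<o$, and $R_j(x)\le L(-z_j-x)+(1-t_j)|x|$ if $j\ge o$. Then apply \eqref{A1} and note that $z_j+\xi+U_j\in[v_j,v_{j+1}]$.

\medskip
\textbf{4)} The gamma bound gives $\E e^{q_kd_k/2}\le4$. Hence $\E e^{\beta\eta_k}\le e^{C\beta^2\ell_k}$ for $|\beta|\le q_k/4$. Multiplying these bounds gives the first part of \eqref{B1}, together with its variants and the same estimate for $W_{j+1}$. For near $k$, \eqref{A2} gives $q_k^{-1}\le Ce^{\bar X_k}/m$. So, if all $k\prec j$ are near,
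\begin{equation}\label{pre} \sum_{k\prec j}\ell_k\le2\sum_{k\prec j}\bar d_k/q_k\le Ce^{\bar X_j}/m. \end{equation}
This completes \eqref{B1}. Expanding the squares and using \eqref{A3} and \eqref{B1}, we get
\begin{align*}
{\sum}'\bigl(\mu_j\lambda_j^2+e^{-\bar X_j}q_j^{-2}\bigr)&\le{\sum}'\bigl(2\ell_km_k\Lambda_k+e^{-\bar X_k}q_k^{-2}\bigr)\\
&\le C{\sum}'\bar d_k\min(e^{-\bar X_k},1/m)\le C\int_0^\infty\min(e^{-x},1/m)\,dx\le C\omega.
\end{align*}
As $\Lambda_j\le\lambda_j+2q_j^{-2}$, this and \eqref{A3} give \eqref{B2}.

Now let $k$ be the first far index on one side, in the order $\prec$. We claim that
\[ q_k\le C(1+\bar X_k),\qquad e^{\bar X_k}\ge cm. \]
The first bound is trivial for $k=N$. For $k<N$ it follows from $10^{-4}<\Lambda_k\le C\bar X_k/q_k+2q_k^{-2}$, a consequence of \eqref{A2}. If the second bound failed with a small $c$, then $q_k$ would be large by \eqref{A2}. Then $k<N$, and $k$ would be near by \eqref{pre}. This proves the claim.

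The variable $X_k$ involves only near increments, so $\E e^{-\beta X_k}\le Ce^{-\beta\bar X_k}$ for $\beta\in\{1/2,1\}$. By \eqref{geo},
\[ \sum_{j\succeq k}\E e^{-\beta X_j}\le C(1+\bar X_k)e^{-\beta\bar X_k}. \]
This is at most $C$ for $\beta=1/2$ and at most $C\omega$ for $\beta=1$. Finally, $\mu_j\le C\E e^{-X_j}$, and $\sum''\mu_j\lambda_j\le\sum''\mu_j+\sum''_{l<N}\ell_lm_l\le C\omega$ by \eqref{A3}. This proves \eqref{B3}.

\medskip
\textbf{5)} Put $d_j^+=d_j+\bar d_j$ and $\langle\xi\rangle=1+\sqrt m\,|\xi|$. Every argument of $R_j$ occurring in $\mR_j$ lies within $d_j^+$ of $g_j$. By \eqref{R} and the convexity of $\chi$,
\[ \min(\mR',S_2)\ge m'\chi(|\xi|-Y),\qquad Y=\frac1{m'}{\sum}'\mu_j(|W_j|+d_j^+). \]
By \eqref{B1} and \eqref{B2}, $\|Y\|_r\le C_rm^{-1}\sum'\mu_j\Lambda_j^{1/2}\le C_rm^{-1/2}$. Treating the event $Y>|\xi|/2$ separately, we get for all $\xi$ and $r\ge1$
\begin{equation}\label{dec} \E e^{-\mR'}+\E e^{-S_2}\le C_r\langle\xi\rangle^{-r}. \end{equation}
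So the range $|\xi|>1$ contributes $O(m^{-2})$ to the integrals of both $\E e^{-\mR}$ and $\E e^{-\mR'}$.

By \eqref{up} and \eqref{B3}, $\E\sup_{|\xi|\le1}(\mR-\mR')\le C\omega$. It therefore suffices to show that $\int e^{-\mR'}d\xi\le Cm^{-1/2}$ for all values of the $d_j$. The function $e^{-\mR'}$ is a product of factors $F(\xi)^u$, where $u\in\{w_j-\rho_j,\rho_j\}$ and $F$ is an average of translates of $e^{-R_j}$. Apply H\"older's inequality with the exponents $K_j/u$, where $K_j=m'/(t_j(1-t_j))\ge1$. It gives the required bound, since by Jensen's inequality and \eqref{R}
\[ \int F^{K_j}\le\int e^{-K_jR_j}\le\int e^{-m'\chi(|x|)}dx\le Cm^{-1/2}. \]

\medskip
\textbf{6)} Let $j$ be near. By Hoeffding's lemma, the loss in the first inequality of \eqref{up} is at most $\rho_jd_j^2\max|R_j'|^2/8$, where the maximum is over the arguments involved. Hence \eqref{der} and Taylor's formula give
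\[ \mR_j=\mu_j\left[\frac{g_j^2}2+\frac{(1-2t_j)g_j^3}6+g_j\zeta_j+O\Bigl(\bigl(g_j^4+(d_j^+)^2\bigr)e^{|g_j|+2d_j^+}\Bigr)\right]. \]
Here $\zeta_j=\E_s\hat s_j-\E\hat s_j$ is a centred function of $d_j$, and $|\zeta_j|\le d_j^+$.

Let $|\xi|\le1$. By \eqref{B1} and \eqref{B2}, the sum of the $O$-terms has $L^2$ norm at most
\[ C{\sum}'\mu_j(\xi^4+\Lambda_j^2+q_j^{-2})\le C\omega\langle\xi\rangle^4. \]
In $\sum'\mu_jg_j\zeta_j$ replace $g_j$ by $g_{j+1}$ for $j<o$; the change is absorbed in the $O$-terms. The summands are now orthogonal. By \eqref{B1}, $\mu_j\Lambda_j\le C/m$. So the squared norm of the sum is at most
\[ C{\sum}'\mu_j^2(\xi^2+\Lambda_j)q_j^{-2}\le C\langle\xi\rangle^2m^{-1}{\sum}'\mu_jq_j^{-2}\le C\omega^2\langle\xi\rangle^2. \]
Thus $\mathcal E=\mR'-S_2-S_3$ satisfies $\|\mathcal E\|_2\le C\omega\langle\xi\rangle^4$.

By \eqref{B2} and the Cauchy--Schwarz inequality, $\sum'\mu_j\Lambda_j^{3/2}\le C\omega^{1/2}$. So $\|S_3\|_4\le C\omega^{1/2}\langle\xi\rangle^3$ for all $\xi$. Considering the cases $S_3^2+|\mathcal E|\le1$ and $S_3^2+|\mathcal E|>1$, we see that
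\[ |e^{-\mR'}-(1-S_3)e^{-S_2}|\le C(S_3^2+|\mathcal E|)(e^{-\mR'}+e^{-S_2}). \]
By \eqref{dec}, the expectation of the left side is at most $C\omega\langle\xi\rangle^{-2}$ for $|\xi|\le1$. For $|\xi|>1$ it is at most $C\langle\xi\rangle^{-4}$, directly from \eqref{dec} and the bound on $S_3$. Integration over $\xi$ gives the assertion.

\medskip
\textbf{7)} All indices in this item are near. Put $\beta_k=m_k^{1/2}/q_k$. By \eqref{A3} and \eqref{B1}, $\beta_k^2\le C\bar d_ke^{-\bar X_k}\le C/m$ and $\sum\beta_k^2\le C$. Together with \eqref{B2} this gives
\[ \sum\beta_k^3\le Cm^{-1/2},\qquad \sum\beta_k^4\le C/m,\qquad \sum m_kq_k^{-3}\le C\omega. \]
The quantity $2S_2$ is the squared length of the vector $(\sqrt{\mu_j}g_j)$. This vector is linear in $(\xi,\eta)$, and its derivative in $\eta_k$ has length at most $m_k^{1/2}$. Hence
\begin{equation}\label{gd} |\partial_{k_1}\cdots\partial_{k_r}e^{-S_2}|\le C_r(m_{k_1}\cdots m_{k_r})^{1/2}e^{-S_2/2},\qquad \int e^{-S_2/4}d\xi\le Cm^{-1/2}. \end{equation}

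Replace the $\eta_k$, one at a time, by independent centred Gaussian variables $\gamma_k$ with the same variances. At each replacement expand in the $k$-th coordinate about $0$. This gives
\[ \E f_0(\eta)-\E f_0(\gamma)=\sum_k\left(\tfrac16\E\eta_k^3\cdot\E\partial_k^3f_0(\eta^{(k)})+O(m^{-1/2}\beta_k^4)\right), \]
where $\eta^{(k)}$ is the partly replaced vector with $k$-th coordinate $0$. The function $\partial_k^3f_0$ is odd, so its Gaussian expectation vanishes. Repeating the replacement with a third order remainder, we get
\[ |\E\partial_k^3f_0(\eta^{(k)})|\le Cm^{-1/2}m_k^{3/2}\sum_l\beta_l^3. \]
Therefore $\E f_0(\eta)=\E f_0(\gamma)+O(m^{-3/2})$.

The function $f_1$ is also odd. Let $U=\sum\mu_j|g_j|^3$ and $\tilde U=\sum\mu_j|W_j|^3$. By H\"older's inequality, $|\partial_k^rS_3|\le Cm_k^{r/3}U^{1-r/3}$ for $0\le r\le3$, and $m'|\xi|\le(2m'S_2)^{1/2}+(m')^{2/3}\tilde U^{1/3}$. The latter gives $U\le C(m^{-1/2}S_2^{3/2}+\tilde U)$. With \eqref{gd} we obtain
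\[ |\partial_k^3f_1|\le C\int(m_k^{3/2}U+m_k)e^{-S_2/2}d\xi\le Cm^{-1/2}\bigl(m_k^{3/2}(m^{-1/2}+\tilde U)+m_k\bigr). \]
The function $\tilde U$ is convex, so on a segment it is bounded by its values at the ends. At all partly replaced vectors $\|\tilde U\|_2\le C\omega^{1/2}$. Replacement with a third order remainder thus gives
\[ |\E f_1(\eta)|\le Cm^{-1/2}\sum_k\bigl(\omega^{1/2}\beta_k^3+m_kq_k^{-3}\bigr)\le C\omega m^{-1/2}. \]

It remains to compute $\E f_0(\gamma)$. The near indices form an interval $\mathcal B$. In the variables $g_j$, $j\in\mathcal B$, we have a Gaussian integral with the quadratic form
\[ \sum_j\mu_jg_j^2+\sum_{k,\,k+1\in\mathcal B}(g_{k+1}-g_k)^2/\ell_k. \]
Expand its determinant in the $\mu_j$. By the matrix-tree theorem, the coefficient of $\mu_{j_1}\cdots\mu_{j_s}$ is $\prod_k\ell_k^{-1}\prod_{i<s}\sum_{j_i\le k<j_{i+1}}\ell_k$, and the constant term is zero. So $\E f_0(\gamma)=\sqrt{2\pi/D_{\mathcal B}}$. By \eqref{DB} and \eqref{B3}, $D_{\mathcal B}=D(1+O(\omega))$.

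\medskip
\textbf{8)} Let $\xi_-<0<\xi_+$ be the solutions of $V=1$. Let $\xi_*$ be one of largest modulus, and $l=|\xi_*|$. By convexity $I\asymp l$. By \eqref{R}, $l\ge c$ and $ml\le C$.

\emph{Upper bound.} Let $\pi_j^\pm=|R_j'(\xi_\pm)|$, so that $\sum w_j\pi_j^\pm=|V'(\xi_\pm)|\ge1/l$. As $R_j$ is convex and nonnegative, $R_j(x)\ge\frac12\pi_j^\pm(\pm x-l)$. We have $\pi_j^-<t_j$. For $0\le\beta\le t_j/2$ we have $\E_se^{\beta s_j}\le e^{\beta\hat d_j}$, where $\hat d_j=\min(d_j,2/t_j)$. It follows that
\[ \mR\ge\frac1{2l}\max(0,\ \pm\xi-l-Y_\pm), \]
where $Y_\pm$ is the average of $|W_j|+\hat d_j+C$ with the weights $w_j\pi_j^\pm$. So $\int e^{-\mR}d\xi\le6l+Y_++Y_-$.

By \eqref{A1}, $\E\hat d_j\le C$. If $\bar X_j\le2l$, then $\E|W_j|\le Cl$. Otherwise we use $w_j\pi_j^\pm\le\mu_je^{\bar X_j/2}$, which follows from \eqref{der}, and $\E|W_j|\le1+\lambda_j$. Now \eqref{A3} gives $\E Y_\pm\le Cl$. Hence $Z\le CMl$.

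\emph{Lower bound.} It suffices to prove $\E e^{-\mR}\ge c$ for every $\xi$ between $0$ and $\xi_*/32$. By Jensen's inequality it is enough to find an event $\mathcal A$ of probability at least $1/12$ with $\E(\mR 1_{\mathcal A})\le C$.

For near $j$ we have $\E U_j=0$ and $\E U_j^2e^{|U_j|}\le C$. So $\E\mR_j\le w_j(R_j(\xi)+CR_j''(\xi))$ by \eqref{up} and \eqref{der}. Again by \eqref{der}, $R_j''(\xi)\le CR_j''(0)$ if $|\xi|\le1$, and $R_j''(\xi)\le CR_j(\xi)$ if $|\xi|>1$. Thus $\sum'\E\mR_j\le C(V(\xi)+m)\le C$.

For far $j$ we use the last bound in \eqref{up}. Its terms containing $\mu_j$ have bounded total expectation, by \eqref{B3} and $ml\le C$. It remains to treat $\sum''w_jL(\alpha_j(\xi)-X_j)$. Fix a large absolute constant $C_1\ge12$. A side on which $\alpha_j(\xi)\le C_1$ contributes a bounded expectation by \eqref{B3}. If there is no other side, we take $\mathcal A$ to be the whole space.

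There is at most one side with $\alpha:=\alpha_j(\xi)>C_1$. On it $\alpha_j(\xi_*)\ge16\alpha$, because $\alpha_j(0)\le6$. Consider first its indices with $\bar X_j\le4\alpha$. If $j<o$, then $t_j\le1/4$ and $z_j+\xi_*\ge12\alpha-C$. If $j\ge o$, then $z_j>-6$ and $z_j+\xi_*\le-12\alpha+C$. In both cases $R_j(\xi_*)\ge c\alpha$. So these indices always contribute at most $\sum w_j(\alpha+1)\le CV(\xi_*)=C$.

Let $k$ be the first remaining index on this side, and let $\mathcal A=\{X_k\ge\bar X_k/2\}$. (If no index remains, let $\mathcal A$ be the whole space.) By \eqref{d}, $\E X_k^2\le3\bar X_k^2$. The Paley--Zygmund inequality shows that $\mathcal A$ has probability at least $1/12$. On $\mathcal A$ we have $L(\alpha-X_j)\le e^{-X_j/2}$ for all $j\succeq k$, and \eqref{B3} finishes the proof. \qed

\section{Proof of Theorem 3}

\subsection{Preliminaries}
Constants may now depend on the sequence. In case (i) put $A=A'=0$. In case (ii) split equal exponents in the same way. Let
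\[ \kappa=P_n+A+A',\qquad \tau_j=\frac{A+r_1+\dots+r_j-r_j/2}\kappa,\qquad j_*=\min(j,N+1-j), \]
\[ G_j=\Omega_j+\rho_j/2,\qquad e_j=E_j-a\kappa\tau_j,\qquad e_j'=G_j-b\kappa(1-\tau_j). \]
The hypotheses give $N\asymp n$, $E_j\asymp j$ and $\Omega_j\asymp N-j$. They also give $e_j,e_j'=o(n)$ uniformly in $j$. Over the parts of $p_i$, the $r_j$-weighted means of $E_j$ and $G_j$ are $\Delta_i$ and $(Q_i+Q_{i+1})/2$. So in case (ii) the sequences $r_je_j$ and $r_je_j'$ are eventually periodic with mean zero. They do not depend on $n$ for large $n$ in the residue class.

Let $T$ be the inverse of the distribution function of the beta law with parameters $a,b\in(0,1)$. Extend it by $0$ and $1$ outside $[0,1]$. Put
\[ y(\tau)=a\tau-(a+b)\int_0^\tau T. \]
On $(0,1)$ we have $T'=B\,T^{1-a}(1-T)^{1-b}$, and differentiation shows that
\[ y=T^a(1-T)^b/B,\qquad (\logit T)'=1/y. \]
The functions $T$ and $H(T)$ belong to $C^1(\mathbb R)$, and their derivatives have bounded variation. Since $(a+b)H(T)+\ln y=y'\logit T-\ln B$, integration by parts gives
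\begin{equation}\label{id} \int_0^1\bigl((a+b)H(T)+\ln y\bigr)d\tau=-1-\ln B. \end{equation}
Near $0$ we have $T=o(\tau)$ and $y=a\tau(1+O(T))$, and symmetrically near $1$. Hence
\[ J=\frac y{ab\,\tau(1-\tau)},\qquad \phi_0=\frac{1-T}y-\frac1{a\tau},\qquad \phi_1=\frac Ty-\frac1{b(1-\tau)} \]
are continuous in a neighbourhood of $[0,1]$. Moreover $J>0$, $J(0)=1/b$, $J(1)=1/a$, and $(\ln J)'=a\phi_0-b\phi_1$ is continuous.

\subsection{Plan of the proof}

Step 1 -- a trial point. Let $t_j$ be the value of $T$ at the point of $[1/n,1-1/n]$ nearest to $\tau_j+\zeta$. For some $\zeta=o(1)$ we have $t\in\mT$, and
\[ q_j=\kappa y(\tau_j)+o(n),\qquad q_j\asymp j_*\quad(j<N). \]
Put $\hat q_j=q_j+\rho_jt_j/2$. In case (ii) we have $\zeta=O(1/n)$ and
\begin{gather}
\hat q_j=\kappa y(\tau_j)+(1-T(\tau_j))e_j+T(\tau_j)e_j'+O(1/n),\label{qh}\\
\sum w_jH(t_j)=(a+b)\kappa\int_0^1H(T)+o(1).\label{Hs}
\end{gather}

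Step 2 -- the trial point is almost optimal. The quantity $\ln(M(t)/M)$ is $o(n)$ in case (i) and $o(1)$ in case (ii).

Step 3 -- the determinant. In both cases $m\asymp n$ and $D\sim abP_n$.

Step 4 -- the value at the trial point. In case (i), $\ln M(t)=P_n\ln(eB/P_n)+o(n)$. In case (ii),
\[ M(t)\sim M_0\,(aB)^A(bB)^{A'}\left(\frac{abB\,P_n}e\right)^{P_n},\qquad M_0=\frac1{\Gamma(P_n-n)}\prod_{i=1}^n\frac1{\Delta_i^{p_i}Q_i}. \]

By Step 3 and Theorem 2, $Z_n\sim M\sqrt{2\pi/(abP_n)}$. Both parts of Theorem 3 then follow from Steps 2 and 4 and Stirling's formula for $\Gamma(P_n)$.

\subsection{Details}

\textbf{1)} We have $\sum_{l\le j}w_l=E_j+\Omega_0-\Omega_j=(a+b)\kappa\tau_j+o(n)$. Therefore, uniformly in $j$ and $\zeta$,
\[ q_j=\kappa\int_0^{\tau_j}\bigl(a-(a+b)T(\tau+\zeta)\bigr)d\tau+o(n). \]
In case (ii) both errors are $O(1)$. At $\zeta=0$ the integral over $[0,1]$ vanishes and has derivative $-(a+b)$ in $\zeta$. By continuity, $q_N=0$ for some $\zeta$ of the stated size. As $t_j$ is nondecreasing, \eqref{q} gives
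\[ \max\bigl(E_j-2jt_j,\ \Omega_j-2(N-j)(1-t_j)\bigr)\le q_j\le\min(E_j,\Omega_j). \]
This proves $q_j\asymp j_*$ near both ends. Elsewhere it follows from $y>0$.

In case (ii) consider $\Pi(\tau)=\sum_{\tau_l\le\tau}w_l-(a+b)\kappa\tau$ for $-C/n\le\tau\le\tau_N$. This function is bounded. Outside an interval of length $O(1/n)$ it is periodic, with period $O(1/n)$ and some mean $\bar\Pi$. So $\Pi-\bar\Pi$ has a primitive of size $O(1/n)$. Also $\Pi(\tau_j)=e_j-e_j'+\rho_j/2+\Omega_0-b\kappa$. For $F=T$ or $F=H(T)$, two integrations by parts now give
\[ \sum_{l\le j}w_lF(\tau_l+\zeta)=(a+b)\kappa\int_0^{\tau_j}F+(e_j-e_j'+\rho_j/2+K)F(\tau_j)+O(1/n), \]
where $K=\Omega_0-b\kappa-\bar\Pi+(a+b)\kappa\zeta=O(1)$. The truncation to $[1/n,1-1/n]$ changes $O(1)$ of the $t_l$, each by $O(1/n)$. Thus we obtain \eqref{Hs}, and \eqref{qh} with an extra term $-KT(\tau_j)$. For $j=N$ the latter reads $G_N=G_N-K+O(1/n)$. Hence $K=O(1/n)$, and \eqref{qh} follows.

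\medskip
\textbf{2)} We use the right inequality in \eqref{gap}, with the constant chosen so that $z_j=\logit t_j$ for $j=\lfloor N/2\rfloor$. By \eqref{d}, $\bar d_j=r_j/q_j+O(j_*^{-2})$. Since $(\logit T)'=1/y$, we have $z_j-\logit t_j\to0$ uniformly for $\tau_j$ in a compact subset of $(0,1)$. The corresponding summands in \eqref{gap} tend to zero. Every summand is at most $2(|z_j|+1)\le C\ln(2N/j_*)$. So the sum is $o(n)$.

In case (ii), $q_j=\kappa y(\tau_j)+O(1)$. For large $j_*$ it follows that $\bar d_j$ equals, up to $O(j_*^{-2})$, the integral of $1/y$ over the interval of length $r_j/\kappa$ centred at $\tau_j$. Summing from the middle gives $z_j-\logit t_j=O(1/j_*)$. This bound extends to bounded $j_*$, as both sequences have bounded increments. So the $j$-th summand is $O(t_j(1-t_j)j_*^{-2})=O(1/(nj_*))$, and the sum is $o(1)$.

\medskip
\textbf{3)} In this item $q_j$, $\mu_j$, $\ell_j$, $o$ and $\bar X_j$ refer to $t^*$. By Step 2 and \eqref{gap}, $\sum w_j|t_j-t_j^*|=o(n)$. Hence $q_j=\kappa y(\tau_j)+o(n)$. Also, the masses $\mu_j/\kappa$ placed at $\tau_j$ converge weakly to $d\mu=(a+b)T(1-T)\,d\tau$, and so $m\asymp n$. Since $\ell_j\sim r_jq_j^{-2}$ as $q_j\to\infty$, the masses $\kappa\ell_j$ converge to $y^{-2}d\tau$ on compact subintervals of $(0,1)$.

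By \eqref{A1} and the closeness of $t^*$ to $t$, the point $\tau_o$ stays away from $0$ and $1$. The integral of $1/y$ diverges at both ends, so $\bar X_j$ is large when $\tau_j$ is close to an end and $n$ is large. By \eqref{A3} and \eqref{DB}, such indices have a uniformly small effect on $D/\kappa$. On the remaining indices the part of $D/\kappa$ of degree $s$ is at most $C^s/s!$, and we may pass to the limit term by term. Consequently $D/\kappa\to\int_0^1\varphi\,d\mu$, where $\varphi$ is the sum of the Neumann series for the equation
\[ \varphi(\tau)=1+\int_0^\tau\Bigl(\int_s^\tau y^{-2}\Bigr)\varphi(s)\,d\mu(s). \]
Since $\int d\mu(s)/s<\infty$, this equation has only one solution that is locally bounded on $[0,1)$. That solution is $\varphi=a\tau/y$. Indeed, $\varphi(0)=1$, and $y^2\varphi'=a(y-\tau y')$ vanishes at $0$ and has differential $\varphi\,d\mu$. Evaluating at $1$ gives $\int_0^1\varphi\,d\mu=ab$.

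\medskip
\textbf{4)} We return to the trial point. Put
\[ \gamma_j(x)=\ln\frac{x^{r_j}\,\Gamma(x-\rho_j/2)}{\Gamma(x+1+\rho_j/2)}. \]
By Stirling's formula, $\gamma_j(x)=O(x^{-2})$ for $x-\rho_j/2\ge c$. We have
\[ \ln M(t)=-\sum w_jH(t_j)-\sum_{j<N}\bigl(r_j\ln\hat q_j-\gamma_j(\hat q_j/t_j)\bigr)-\ln\bigl(t_N^{\rho_N}\Gamma(r_N)\bigr). \]
In case (i) the claim follows from Step 1 and \eqref{id}. The Riemann sums converge because $|\ln(\hat q_j/\kappa)|\le C\ln(2N/j_*)$.

Consider case (ii). The number $\Omega_j+r_j$ equals $\Omega_{j-1}+1=Q_i+1$ if $r_j$ is the first part of $p_i$, and equals $\Omega_{j-1}$ otherwise. Telescoping gives
\[ M_0=\frac1{\Gamma(r_N)}\prod_{j\le N}E_j^{-r_j}\prod_{j<N}\frac{\Gamma(\Omega_j)}{\Gamma(\Omega_j+r_j)}. \]
The differences $\gamma_j(\hat q_j/t_j)-\gamma_j(G_j)$ are $O(j_*^{-2})$, and they tend to zero when $j$ or $N-j$ is fixed. Hence
\[ \ln\frac{M(t)}{M_0}=-\sum w_jH(t_j)-\sum_{j<N}r_j\ln\frac{\hat q_j}{E_jG_j}+r_N\ln E_N+o(1). \]
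Evaluate all functions at $\tau_j$. From the definitions,
\[ \frac{E_jG_jJ}\kappa=\kappa y+\frac{e_jy}{a\tau_j}+\frac{e_j'y}{b(1-\tau_j)}+O(1/n). \]
For $j<N$ the left side is comparable with $j_*$ and equals $\kappa y+O(1)$. Comparison with \eqref{qh} gives
\[ \ln\frac{\hat q_j}{E_jG_j}=\ln\frac J\kappa+\frac{e_j\phi_0+e_j'\phi_1}\kappa+O\Bigl(\frac1{nj_*}\Bigr). \]
Multiply by $r_j$ and sum over $j$. The last two terms contribute $o(1)$, since $\phi_0,\phi_1$ are continuous and $r_je_j$, $r_je_j'$ are eventually periodic with mean zero. Also $E_N\sim\kappa/J(\tau_N)$. The midpoint rule for the $C^1$ function $\ln J$ gives
\[ \sum_{j\le N}r_j\ln J(\tau_j)=\kappa\int_0^1\ln J+A\ln b+A'\ln a+o(1), \]
and $\int_0^1\ln J=\int_0^1\ln y-\ln(ab)+2$. With \eqref{Hs} and \eqref{id} we obtain
\[ \ln\frac{M(t)}{M_0}=P_n\ln\kappa+\kappa\ln\frac{abB}e-A\ln b-A'\ln a+o(1). \]
Since $P_n\ln\kappa-\kappa=P_n\ln(P_n/e)+o(1)$, this is the assertion of Step 4. \qed

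\begin{center}\textbf{Overview}\end{center}

Part (i) of Theorem 2 also covers sums to which no Gaussian approximation applies. Take weak signs and the exponents $1,\dots,1,2$, with all $r_j=1$. Then $m\asymp e^{-n/2}$, $M\to1$ and $I\sim n$. This agrees with the classical value $Z=n\zeta(n+1)$, and it shows that the factor $\nu$ in part (iii) cannot be omitted.

The assumption $p_i\ge1$ gives $\rho_j\ge0$, on which both Lemma 1 and the inequality $\mR\ge0$ rest. Convergent sums with some exponents below $1$ are not treated. We have not determined whether the logarithm in Theorem 2(ii) is necessary, and we claim no rate of convergence in Theorem 3.

\end{document}
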